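# Ultrafilter Determinacy does not imply the Ultrapower Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg asked whether the Ultrapower Axiom follows from the linearity of the Lipschitz order on countably complete ultrafilters, which would make it a long determinacy principle. We show that it does not, assuming the consistency of a cardinal $\alpha$ that is $(\alpha+2)$-strong. In our model any two ultrafilters on an ordinal are Lipschitz comparable, by reductions given by countably complete filters, yet even the Weak Ultrapower Axiom fails.

## 1. Introduction

All ultrafilters are countably complete. A *$\sigma$-filter* is a proper countably complete filter. For an ultrafilter $W$ on an ordinal $\delta$, we write $j_W:V\to M_W$ for its ultrapower and $\mathrm{id}_W$ for the class of the identity.

The Ultrapower Axiom (UA) says that any two ultrapowers $M_U,M_W$ have internal ultrapower embeddings $l_0,l_1$ into a common model with $l_0\circ j_U=l_1\circ j_W$. The Weak UA omits this equation.

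Given ultrafilters $U,W$ on $\delta$, consider sets $Z\in M_W$ with $Z\subseteq P(\mathrm{id}_W)$ such that
$$A\in U\iff j_W(A)\cap \mathrm{id}_W\in Z\qquad(A\subseteq\delta).$$

- $U<_LW$ (the *Lipschitz order*) if such a $Z$ exists.
- $U<_fW$ if $Z$ can be taken to be a $\sigma$-filter of $M_W$. In this case only the implication from left to right needs checking.
- $U<_kW$ (the *Ketonen order*) if $Z$ can be taken to be an ultrafilter of $M_W$.

The middle relation is Goldberg's Ketonen order on filters, restricted to ultrafilters. Clearly ${<_k}\subseteq{<_f}\subseteq{<_L}$. *Ultrafilter Determinacy* (UD) says that $<_L$ is linear on the ultrafilters on each ordinal. Equivalently, all Lipschitz games between such ultrafilters are determined.

**Previous results.** Goldberg proved that $<_L$ is a strict partial order, that $<_f$ is wellfounded, and that UA is equivalent to the linearity of $<_k$ [4, 5, 6]. Thus UA implies UD. He asked whether the converse holds ([3, §6]; see also [5]).

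Kaplan [8] showed that $<_k$ and $<_L$ can differ, even under the Weak UA. The Lipschitz order is not linear in his models, and his paper ends with Goldberg's question. Fernandes and Duzi [1] have since proved that $<_L$ is wellfounded.

We answer the question negatively.

**Theorem A.** *If ZFC is consistent with the existence of a cardinal $\alpha$ that is $(\alpha+2)$-strong, then ZFC is consistent with the conjunction of the following statements.*

1. *The order $<_f$ is linear on the ultrafilters on every ordinal. In particular, UD holds.*
2. *The Ketonen order is not linear, and the Weak UA fails.*

A measurable cardinal does not suffice for this conclusion. A cardinal is *$\mu$-measurable* if it is the critical point of an embedding $j:V\to M$ whose derived normal measure belongs to $M$.

**Theorem B.** *If $<_f$ is linear on the ultrafilters on every ordinal and there is no $\mu$-measurable cardinal, then UA holds.*

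We do not determine the exact consistency strength of UD $+\,\neg$UA.

**The idea.** Take an extender embedding $j_E:V\to N$ that is not an ultrapower by an ultrafilter, and normal measures $U^0\lhd U^1$ of $N$ on a cardinal $\nu$. Our forcing destroys the measurability of $\nu$ in the extension of $N$. It also adds exactly one external club $x\subseteq\nu$ with which these two measures can be lifted.

The club $x$ codes the generators of $E$. So "$E$ followed by $U^\epsilon$" becomes an ultrafilter $W_\epsilon$, although $E$ itself does not. The relation $U^0\lhd U^1$ survives as a reduction of $W_0$ to $W_1$ by a filter, which cannot be extended to an ultrafilter. We then classify all ultrafilters of the extension.

The fusion argument adapts the nonstationary support technique of Friedman and Magidor [2], as used by Kaplan [8, 9]. Destroying a measure in a way that a further generic repairs goes back to Kunen [10]. Lemma 4.3(b) was suggested by Kaplan's use of names to compute one lifted measure from another [8].

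## 2. The ground model

An embedding $j:V\to M$ is *generated by* $B\subseteq M$ if every element of $M$ has the form $j(h)(b)$ for a finite tuple $b$ from $B$. An *ultrapower embedding* is one generated by a single point.

For an extender $F$ with critical point $\alpha$, put
$$\operatorname{lh}F=(\alpha^{++})^{M_F},\qquad F_a=\{A\subseteq\alpha:a\in j_F(A)\}\quad(a<\operatorname{lh}F).$$
Call $F$ *small* if $j_F$ is generated by the ordinals below $\operatorname{lh}F$ and $\operatorname{lh}F<\alpha^{++}$. We identify a small extender with its restriction to $\operatorname{lh}F$, and a normal measure with the extender it induces.

If $\mathcal E$ is a set of small extenders, an *$\mathcal E$-iteration* is a finite sequence
$$V=M_0\to M_1\to\dots\to M_n$$
with maps $i_{lm}$, where $i_{l,l+1}$ is the ultrapower of $M_l$ by some $F^l\in i_{0l}(\mathcal E)$ and the critical points $\alpha_l$ strictly increase. Note that $\operatorname{lh}F^l<\alpha_{l+1}$.

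**Proposition 2.1.** *Under the hypothesis of Theorem A, there is a model $V$ of ZFC + GCH with a cardinal $\kappa$, a set $\mathcal E$ of small extenders with critical points at most $\kappa$, and an $E\in\mathcal E$ such that:*

- **(G1)** *If $F\ne F'$ in $\mathcal E$ have the same critical point, then $F\in j_{F'}(\mathcal E)$ or $F'\in j_F(\mathcal E)$.*
- **(G2)** *$E$ has critical point $\kappa$, and every other member of $\mathcal E$ with critical point $\kappa$ lies in $j_E(\mathcal E)$. The model $N=M_E$ is closed under $\kappa$-sequences, and $j_E$ is not an ultrapower embedding.*
- **(G3)** *If $V[G]$ is a $\sigma$-closed set forcing extension, then every ultrapower embedding of $V[G]$ restricts to the map of an $\mathcal E$-iteration of $V$. Moreover, $V\subseteq\mathrm{HOD}^{V[G]}$.*

*Proof.* Work in a model with an $(\alpha+2)$-strong cardinal $\alpha$ in which no transitive set model of ZFC has such a cardinal. We use the following standard facts about the core model $K=L[\vec E]$ [7, 12, 13].

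- $K$ satisfies GCH and $V=K$, is locally definable, and is unchanged by set forcing.
- $\vec E$ is coherent and satisfies the initial segment condition. Under our minimality assumption its extenders do not overlap inaccessibles, so normal iterations are linear.
- (Schindler [11].) If $j:V\to M$ is elementary and ${}^\omega M\subseteq M$, then $j\restriction K$ is the map of a normal iteration of $K$.

Apply the last fact to an $(\alpha+2)$-strong embedding with countably closed target $M$. Since $K$ and $K^M$ agree below $\alpha^{++}$, the first extender used witnesses that $\alpha$ is $(\alpha+2)$-strong in $K$. From now on work in $K$.

Call a small extender $F$ with critical point $\alpha$ *wide* if $M_F$ is closed under $\alpha$-sequences and $j_F$ is not an ultrapower embedding. This property depends only on $F$ and $V_{\alpha+1}$.

Every $(\alpha+2)$-strong cardinal $\alpha$ carries a wide extender. Indeed, let $j$ witness its strength. For $\alpha\le a<\alpha^{++}$, the hull $\{j(h)(a):h:\alpha\to V\}$ is closed under $\alpha$-sequences, and it meets $\alpha^{++}$ in an ordinal strictly between $a$ and $\alpha^{++}$. The union of a strictly increasing $\alpha^+$-chain of these hulls collapses to the ultrapower by a wide extender.

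Let $\kappa$ be the least cardinal carrying a wide extender $E$. By elementarity:

$(*)$ If $j:K\to M$ has critical point $\alpha\le\kappa$, then $M$ has no wide extender on $\alpha$.

In particular, no $\alpha\le\kappa$ is $(\alpha+2)$-strong. So there is a least inaccessible $\theta>\kappa$.

Let $\mathcal E$ consist of the total extenders on $\vec E$ with critical point at most $\kappa$. Consider $F\in\mathcal E$ with critical point $\alpha$. Then $\operatorname{lh}F<\alpha^{++}$, since $\alpha$ is not $(\alpha+2)$-strong. If $F$ had a generator at or above $\operatorname{lh}F$, the initial segment condition would make $\alpha$ an $(\alpha+2)$-strong cardinal in $M_F$, contrary to $(*)$. Thus $F$ is small.

Coherence gives (G1). By Schindler's theorem, $j_E$ is a normal iteration map. All its generators lie below $\operatorname{lh}E$, so the iteration has one step and $E\in\mathcal E$. Now (G1) and $(*)$ give (G2).

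Take $V_\theta^K$ as the ground model. Local definability and Schindler's theorem in $K[G]$ give (G3), once we know that the iteration is finite. Its last model is closed under $\omega$-sequences, because the forcing is $\sigma$-closed. An infinite iteration with increasing critical points omits the sequence of its first $\omega$ critical points. So the iteration is finite. ∎

Fix this ground model. Put $\bar\kappa=\operatorname{lh}E$. By closure, $\operatorname{cf}\bar\kappa>\kappa$. For $\kappa\le a<\bar\kappa$, let
$$\mathcal H_a=\{j_E(h)(a):h:\kappa\to V\}.$$
This hull contains $\kappa$, the largest limit cardinal at most $a$. Hence it includes $P(\kappa)$, $\kappa^+$, and $a+1$. The hulls therefore increase with $a$. Their union is $N$, and none equals $N$.

**Lemma 2.2.** *Let $a$ range over $[\kappa,\bar\kappa)$.*

(a) *For any $\kappa$ many sets in $E_a$, some set in $E_a$ is contained in each of them modulo a bounded set.*

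(b) *The map $a\mapsto E_a$ is injective.*

(c) *If $F\in\mathcal E\setminus\{E\}$ has critical point $\kappa$, then for all sufficiently large $a$, the ultrafilter $E_a$ is not of the form $F_b$.*

*Proof.* (a) Given $\langle A_\xi:\xi<\kappa\rangle$, take $\{b:\forall\xi<g(b)\ b\in A_\xi\}$, where $g(b)$ is the largest limit cardinal at most $b$.

(b) If $a<a'$, then $a=j_E(h)(a')$ for some $h$. If also $E_a=E_{a'}$, then $h$ pushes $E_{a'}$ forward to itself. So $h$ is the identity almost everywhere, a contradiction.

(c) By (G2), $F\in H(\kappa^{++})^N$. For large $a$ we have $F\in\mathcal H_a$, and the transitive collapse of $\mathcal H_a$ fixes $F$. Thus every $F_b$ belongs to $M_{E_a}$, whereas $E_a$ does not. ∎

Let $\Omega=\{\lambda<\kappa:o(\lambda)\ge2\}$ and $\ell(\beta)=\sup(\Omega\cap\beta)$. Divide the inaccessibles $\beta\le\kappa$ into three classes:

- those of *limit type*, for which $\ell(\beta)=\beta$;
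- the set $\Lambda=\{\beta\in\Omega:\ell(\beta)<\beta\}$;
- the set $X$ of all the others.

By (G3) for the trivial forcing, every normal measure belongs to $\mathcal E$. Suppose that $F\in\mathcal E$, with critical point $\alpha$, is not a normal measure. Its derived normal measure $U$ lies in $M_F$ by (G1). The factor map sends $o^{M_U}(\alpha)$ to the strictly larger ordinal $o^{M_F}(\alpha)$, so both are infinite. By reflection, $\alpha$ has limit type.

It follows that $\kappa$ has limit type. It also follows that each $\lambda\in\Lambda$ carries exactly two members of $\mathcal E$, the normal measures of orders $0$ and $1$.

Let $\nu$ be the least member of $j_E(\Omega)$ above $\kappa$. Let $U^0\lhd U^1$ be its two normal measures in $N$, with ultrapowers $k_\epsilon:N\to N_\epsilon$ for $\epsilon<2$. Then
$$\nu\in j_E(\Lambda),\qquad \nu\in k_\epsilon(j_E(X)).$$

## 3. The forcing

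A subset of $\kappa$ is *thin* if it is nonstationary in every inaccessible $\delta\le\kappa$.

For an inaccessible $\beta>\ell(\beta)$, a *$\beta$-pair* is a pair $(u,C)$ in which $C$ is club in $\beta$, $\min C>\ell(\beta)$, and the *stem* $u\subseteq\min C$ is a closed set of ordinals. A nonempty stem has a maximum.

A condition in $\mathbb P$ is an object $p=(f,\langle(u_\beta,C_\beta):\beta\in d\rangle)$ with the following properties.

- **(P1)** $d\subseteq X$, and each $(u_\beta,C_\beta)$ is a $\beta$-pair. Put $I_\beta=[\min C_\beta,\beta]$.
- **(P2)** $f$ is a function on a set of ordinals below $\kappa$ of cofinality $\omega$, with $f(\eta)\subseteq P(\eta)$. Its domain is disjoint from every $C_\beta$.
- **(P3)** For every inaccessible $\delta\le\kappa$, the set
$$(\operatorname{dom}f\cap\delta)\cup\bigcup_{\beta\in d\cap\delta}I_\beta$$
is nonstationary in $\delta$, and $\delta$ belongs to fewer than $\delta$ of the intervals $I_\beta$.

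Put $q\le p$ ($q$ is stronger) if $f^q\supseteq f^p$, $d^q\supseteq d^p$, and for every $\beta\in d^p$:

- **(O1)** $C^q_\beta\subseteq C^p_\beta$ and $u^p_\beta\subseteq u^q_\beta\subseteq u^p_\beta\cup C^p_\beta$.
- **(O2)** If $\eta\in u^q_\beta\setminus u^p_\beta$ is a limit point of $u^q_\beta$ of cofinality $\omega$, then $\eta\in\operatorname{dom}f^q$ and $u^q_\beta\cap\eta\notin f^q(\eta)$.

Thus $f(\eta)$ lists the initial segments forbidden at $\eta$.

After shrinking clubs, we can always add a coordinate, add one point of $C_\beta$ to $u_\beta$, or extend $f$ to a further thin set of ordinals of cofinality $\omega$. By (P3), choosing one point from each $I_\beta$ produces a thin set.

Call $\gamma$ *free for $p$* if it lies neither in $\operatorname{dom}f$ nor in any $I_\beta$. If $\alpha\notin X$ is inaccessible, then $\alpha$ is free for $p$, and so are club many $\gamma<\alpha$.

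Let $p_{\le\gamma}$ and $p_{>\gamma}$ be obtained by restricting both $\operatorname{dom}f$ and $d$ to the indicated ordinals. Let $\mathbb P_{\le\gamma}$ consist of the conditions $p_{\le\gamma}$. Let $\mathbb P_{>\gamma}$ consist of the conditions for which $\operatorname{dom}f$ and all the intervals lie strictly above $\gamma$. Union identifies $\mathbb P_{\le\gamma}\times\mathbb P_{>\gamma}$ with a dense subset of $\mathbb P$. This subset contains every condition for which $\gamma$ is free.

We now add one external coordinate. In $N$, define $\mathbb R$ like $j_E(\mathbb P)_{\le\nu}$, but also allow $\nu\in d$. Then
$$\mathbb R=k_\epsilon(j_E(\mathbb P))_{\le\nu}\qquad(\epsilon<2).$$
Write a condition of $\mathbb R$ that uses $\nu$ as $(q,t)$, where $q\in j_E(\mathbb P)_{\le\nu}$ is its *lower part* and $t$ is a $\nu$-pair.

Our forcing is
$$\mathbb Q=\{(p,t):p\in\mathbb P,\ \ \pi(p,t):=(j_E(p)_{\le\nu},t)\in\mathbb R\}.$$
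We put $(p',t')\le(p,t)$ if $p'\le p$ and $\pi(p',t')\le\pi(p,t)$.

The map $(p,t)\mapsto p$ is a projection, since the club in $t$ can be shrunk. For $s=(p,t)$, put $s_{\le\gamma}=p_{\le\gamma}$ and $s_{>\gamma}=(p_{>\gamma},t)$. Freeness for $s$ means freeness for $p$. For $\gamma<\kappa$, let $\mathbb Q_{>\gamma}$ consist of the $(p,t)$ with $p\in\mathbb P_{>\gamma}$. The club in $t$ lies above $\kappa$, so $\mathbb P_{\le\gamma}\times\mathbb Q_{>\gamma}$ is dense in $\mathbb Q$.

**Lemma 3.1.** *For $\gamma<\kappa$, every descending sequence in $\mathbb Q_{>\gamma}$ shorter than the least inaccessible above $\gamma$ has a lower bound. Hence $\mathbb Q$ is $\sigma$-closed and preserves inaccessibility.*

*Proof.* First, every $\eta\in(\kappa,\nu)$ belongs to $j_E(S)$ for some thin $S$. To see this, write $\eta=j_E(h)(a)$ with $\kappa\le a<\bar\kappa$. Let $S$ consist of the values $h(b)$ such that, for some $\alpha$ of limit type,
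$$\alpha\le b<\alpha^{++}\quad\text{and}\quad\alpha<h(b)<\min(\Omega\setminus(\alpha+1)).$$
This set avoids the limit points of $\Omega$, so it is nonstationary in each inaccessible of limit type. It is bounded in every other inaccessible.

Now let $\langle(p_\xi,t_\xi):\xi<\tau\rangle$ be a sequence as in the statement, with $\tau$ regular. Put $f^-=\bigcup_\xi f^{p_\xi}$. Let $v_\beta$ be the union of the stems at $\beta$, and let $v$ be the union of the stems of the $t_\xi$.

Call $\beta$ *active* if its stems do not stabilize. For active $\beta$, the ordinal $\eta_\beta=\sup v_\beta$ belongs to all the clubs used at $\beta$, so $\eta_\beta\notin\operatorname{dom}f^-$. The set of these ordinals is a union of $\tau$ thin sets above $\gamma$, so it is thin. Likewise, if the stems of the $t_\xi$ do not stabilize, then $\eta=\sup v$ lies outside
$$\operatorname{dom}j_E(f^-)=\bigcup_\xi\operatorname{dom}j_E(f^{p_\xi}).$$
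If they do stabilize, ignore $v$ and $\eta$ below.

If $\tau>\omega$, put $f=f^-$. If $\tau=\omega$, choose

- any thin set $S$ of ordinals of cofinality $\omega$ above $\gamma$ that contains every $\eta_\beta$ and has $\eta\in j_E(S)$;
- any $Y\subseteq V_\kappa$ such that $v\notin j_E(Y)$ and $v_\beta\notin Y$ for all active $\beta$, for example $Y=\emptyset$.

Extend $f^-$ by setting
$$f(\zeta)=Y\cap P(\zeta)\qquad(\zeta\in S\setminus\operatorname{dom}f^-).\tag{1}$$

At each coordinate take the closure of the union of the stems and the intersection of the clubs. Shrink that club so that it lies above the stem and avoids $\operatorname{dom}f$, or $\operatorname{dom}j_E(f)$ at the external coordinate. The external pair belongs to $N$ by closure. Property (P3) holds because every inaccessible above $\gamma$ exceeds $\tau$. The choice of $S$ and $Y$ gives (O2). So we have a lower bound.

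Preservation of inaccessibility follows from the product decompositions. ∎

**Lemma 3.2 (fusion).** *Let $\alpha\le\kappa$ be inaccessible and not in $X$. For $\gamma<\alpha$, let $D_\gamma\subseteq\mathbb Q_{>\gamma}$ be dense open. Every condition has an extension $s$ such that, for club many $\gamma<\alpha$, $\gamma$ is free for $s$ and $s_{>\gamma}\in D_\gamma$.*

*Proof.* We build a descending sequence $\langle s_\xi:\xi\le\alpha\rangle$ and a continuous increasing sequence $\langle\gamma_\xi:\xi\le\alpha\rangle$ with $\gamma_\alpha=\alpha$. For $\xi<\alpha$, fix a club $K_\xi\subseteq\alpha$ of points free for $s_\xi$. Begin with the given condition and some $\gamma_0\in K_0$.

Given $s_\xi$ with $\gamma_\xi$ free, extend its tail in $\mathbb Q_{>\gamma_\xi}$ into $D_{\gamma_\xi}$, leaving its lower part unchanged. This gives $s_{\xi+1}$. Choose $\gamma_{\xi+1}>\gamma_\xi$ in $\bigcap_{\zeta\le\xi+1}K_\zeta$.

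At a limit $\xi$, the point $\gamma_\xi$ is free for all earlier conditions. Below $\gamma_\xi$, take $\bigcup_{\zeta<\xi}(s_\zeta)_{\le\gamma_\zeta}$. All the $\gamma_\zeta$ are free for this union, which gives (P3) at $\gamma_\xi$. At smaller inaccessibles, (P3) is inherited from an earlier condition. If $\gamma_\xi<\kappa$, use Lemma 3.1 for the tail.

If $\xi=\alpha=\kappa$, only the external pair remains to be defined. Close off the union of its stems, intersect its clubs, and shrink as before. The result belongs to $N$ by $\kappa$-closure. A new maximum has cofinality $\kappa$, so (O2) imposes nothing there.

Then $s=s_\alpha$ works on the club $\{\gamma_\xi:\xi<\alpha\}$. ∎

Fix a generic $G\subseteq\mathbb Q$. It induces generic filters $G_{\le\gamma}\subseteq\mathbb P_{\le\gamma}$ for $\gamma\le\kappa$. The unions of its stems are clubs $x_\beta\subseteq\beta$ for $\beta\in X$, and a club $x\subseteq\nu$ at the external coordinate. For $\beta\in X$,
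$$\text{no sufficiently large limit point of }x_\beta\text{ below }\beta\text{ is inaccessible in }V.\tag{2}$$
Otherwise (O2) would put a stationary subset of an inaccessible into some $\operatorname{dom}f^p$.

**Lemma 3.3 (lifting).** *Let $F\in\mathcal E$ have critical point $\alpha\notin X$, and put $j=j_F$.*

(a) *For $s\in\mathbb Q$, the point $\alpha$ is free for $j(s)$, and $j(s)_{\le\alpha}=s_{\le\alpha}$. If $g$ is any $M_F$-generic filter on $j(\mathbb P)_{\le\alpha}$, then*
$$\{r\cup j(s)_{>\alpha}:r\in g,\ s\in G\}$$
*generates an $M_F$-generic filter on $j(\mathbb Q)$.*

(b) *Every set that is, in $M_F$, a thin set of ordinals of cofinality $\omega$ is contained in $j(S)$ for such a set $S$ of $V$.*

(c) *If $\alpha$ has limit type, then $j[G]$ generates an $M_F$-generic filter. Let $j_F^*:V[G]\to M_F^*$ be the resulting lift. The ultrafilter derived from $j_F^*$ using $a<\operatorname{lh}F$ is generated by $F_a$. The embedding $j_F^*$ is an ultrapower embedding if and only if $j_F$ is.*

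*Proof.* (a) The first assertion holds because club many $\gamma<\alpha$ are free for $s$ and $j$ fixes $V_\alpha$ pointwise.

Let $D=j(h)(a)$ be dense open in $j(\mathbb Q)_{>\alpha}$, where $a<\operatorname{lh}F$. Let $D_\gamma$ be the intersection of those $h(b)$, for $b<\gamma^{++}$, that are dense open in $\mathbb Q_{>\gamma}$. It is dense by Lemma 3.1. Lemma 3.2 gives $s\in G$ with $j(s)_{>\alpha}\in j(\vec D)_\alpha\subseteq D$.

So the tails generate a generic filter. By closure, this filter adds no subsets of $j(\mathbb P)_{\le\alpha}$ to $M_F$. It is therefore mutually generic with $g$.

(b) Let $S'$ be the given set. By density and (a), its part above $\alpha$ is contained in $j(\operatorname{dom}f^p)$ for some $p$. Take $S=\operatorname{dom}f^p\cup(S'\cap\alpha)$.

(c) Here $\alpha\notin j(X)$, so $j(\mathbb P)_{\le\alpha}=\mathbb P_{\le\alpha}$. Apply (a) with $g=G_{\le\alpha}$.

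If $a\in j_F^*(\dot A^G)$, this is forced by some $j(s)$ with $s\in G$. Then $\{b:s\Vdash b\in\dot A\}$ belongs to $F_a$ and is contained in $\dot A^G$. In the same way, an element of $M_F$ of the form $j_F^*(h)(a)$ has the form $j(h')(a)$ with $h'\in V$. Every element of $M_F^*$ has the form $j_F^*(h)(a)$ for some $a<\operatorname{lh}F$, so the last assertion follows. ∎

## 4. Two new ultrafilters

Put $H=j_E^*(G)$ and $N^*=N[H]$. Since $\mathbb Q$ is $\sigma$-closed, $N^*$ is closed under $\omega$-sequences in $V[G]$.

**Lemma 4.1.**

(a) *$\pi[G]$ generates an $N$-generic filter $R\subseteq\mathbb R$, with lower part $H_{\le\nu}$ and club $x$ at $\nu$.*

(b) *For every $a<\bar\kappa$ there is a club $C\subseteq\nu$ in $\mathcal H_\kappa$ with $a=\operatorname{ot}(C\cap\min(x\cap C))$.*

*Proof.* (a) Let $D\in N$ be dense open in $\mathbb R$, and fix $(p,t)\in\mathbb Q$. The lower parts of the conditions in $D$ below $\pi(p,t)$ are dense below $j_E(p)_{\le\nu}$. Apply Lemma 3.3(c) to a generic containing $(p,t)$. It gives $p'\le p$ and $(q,t')\in D$ below $\pi(p,t)$ with $j_E(p')_{\le\nu}\le q$. After shrinking the club in $t'$, we obtain an extension of $(p,t)$ whose image lies in $D$.

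(b) Let the external pair of a condition be $(u,j_E(h)(b))$, where $b<\bar\kappa$. Let $C$ be the intersection of all those $j_E(h)(b')$, for $b'<\bar\kappa$, that are club in $\nu$. Then $C$ is a club in $\mathcal H_\kappa$. Adding its $a$-th element to $u$ forces the required equation. ∎

Apply Lemma 3.3(a) over $N$ to $U^\epsilon$, with $g=R$. The conditions
$$r\cup k_\epsilon(s)_{>\nu}\qquad(r\in R,\ s\in H)$$
generate an $N_\epsilon$-generic filter $H_\epsilon\supseteq k_\epsilon[H]$. So in $V[G]$ we have lifts
$$k_\epsilon^*:N^*\to N_\epsilon^*=N_\epsilon[H_\epsilon],\qquad j_\epsilon=k_\epsilon^*\circ j_E^*.$$
Define
$$W_\epsilon=\{A\subseteq\kappa:\nu\in j_\epsilon(A)\},\qquad \mu_\epsilon=\{B\in P(\nu)\cap N^*:\nu\in k_\epsilon^*(B)\}.$$
The set of measurable cardinals of $V$ belongs to $W_1\setminus W_0$, so $W_0\neq W_1$.

**Lemma 4.2.** *$j_\epsilon$ is the ultrapower by $W_\epsilon$, and $\mathrm{id}_{W_\epsilon}=\nu$.*

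*Proof.* Consider the hull $\{j_\epsilon(h)(\nu):h\in V[G]\}$. It contains $x$, the club that $j_\epsilon(G)$ adds at $\nu$. It contains $\kappa=j_\epsilon(\ell)(\nu)$, and therefore includes $k_\epsilon[\mathcal H_\kappa]$. Since $k_\epsilon(C)\cap\nu=C$ for $C\subseteq\nu$ in $N$, Lemma 4.1(b) shows that it includes $\bar\kappa$. But $j_\epsilon$ is generated by $\bar\kappa\cup\{\nu\}$. ∎

The next lemma takes the place of a comparison of $W_0$ and $W_1$.

**Lemma 4.3.**

(a) *In $N_1^*$ there is a $\sigma$-filter $\mathcal F_1$ on $\nu$ with $\mu_0\subseteq\mathcal F_1$.*

(b) *In $N_0^*$ there is a $\sigma$-filter $\mathcal F_0$ on $k_0(\nu)$ with $k_0^*[\mu_1]\subseteq\mathcal F_0$.*

*Proof.* For $r=(q,(u,C))\in\mathbb R$ and $\beta<\nu$, let $r[\beta]$ be the result of adding $(u,C\cap\beta)$ to $q$ at a new coordinate $\beta$, provided this is a condition. Put
$$B_r=\{\beta<\nu:r[\beta]\text{ is defined and belongs to }H_{\le\nu}\}.$$
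We claim that $\mu_\epsilon$ is generated by
$$\mathcal B_\epsilon=\{Y\cap B_r:Y\in U^\epsilon,\ r=(q,t)\in R\}.$$
For such an $r$ we have $k_\epsilon(r)[\nu]=r\cup k_\epsilon(q)_{>\nu}$, so $B_r\in\mu_\epsilon$. Thus $\mathcal B_\epsilon\subseteq\mu_\epsilon$.

Conversely, let $B=\dot B^H\in\mu_\epsilon$. Some $r\cup k_\epsilon(s)_{>\nu}$, with $r=(q,t)\in R$ and $s\in H$, forces $\nu\in k_\epsilon(\dot B)$. Extend $r$ so that $q\le s_{\le\nu}$, and replace $s$ by $q\cup s_{>\nu}$. The forcing condition is now $k_\epsilon(r)[\nu]\cup k_\epsilon(s_{>\nu})$. By Łoś's theorem,
$$Y=\{\beta:r[\beta]\cup s_{>\nu}\Vdash\beta\in\dot B\}\in U^\epsilon.$$
Since $Y\cap B_r\subseteq B$, the claim follows.

(a) Both $U^0$ and $R$ belong to $N_1^*$, so $\mathcal B_0\in N_1^*$. Let $\mathcal F_1$ be the filter it generates there. It is a $\sigma$-filter because $\mu_0$ is closed under countable intersections.

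(b) Work in $N_0^*$, and put $H'=k_0^*(H_{\le\nu})$. For $r\in k_0(\mathbb R)$, define $r[\beta]$ as before and put $B'_r=\{\beta<k_0(\nu):r[\beta]\in H'\}$. Let $\mathcal T=\{r:\nu\in B'_r\}$.

For $r=(q,t)\in R$, we have $k_0(r)\in\mathcal T$ and $k_0^*(B_r)=B'_{k_0(r)}$. It therefore suffices to show that
$$k_0(U^1)\cup\{B'_r:r\in\mathcal T\}$$
has the countable intersection property.

Fix $Y\in k_0(U^1)$ and $r_n=(q_n,(u_n,C_n))\in\mathcal T$ for $n<\omega$. By $\sigma$-closure, this sequence belongs to $N_0$, and some $q\in H'$ extends every $r_n[\nu]$.

Let $q'\le q$ be arbitrary. By normality, choose $\beta\in Y\cap k_0(j_E(X))$ above $\nu$ that is free for $q'$ and is a limit point of $\bigcap_nC_n$. Add to $q'$ a pair at $\beta$ whose stem is the stem of $q'$ at $\nu$. For its club take a subset of $\beta\cap\bigcap_nC_n$ that lies above $\nu$ and avoids $\operatorname{dom}f^{q'}$.

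The resulting condition extends every $r_n[\beta]$, because the requirements on its stem at $\beta$ are exactly those given by $q'\le r_n[\nu]$. By genericity, $Y\cap\bigcap_nB'_{r_n}\ne\emptyset$. ∎

## 5. Classifying the ultrafilters of $V[G]$

For the next two lemmas, fix an $\mathcal E$-iteration $i=i_{0m}:V\to M_m$ with $\alpha_l\notin i_{0l}(X)$ for all $l<m$. Fix $\lambda\in i(\Lambda)$ above all its critical points, and assume ${}^\omega\lambda\subseteq M_m$.

A *thread* is a club $y\subseteq\lambda$ in $V[G]$ with two properties:

- its proper initial segments belong to $M_m$;
- for every sufficiently large limit point $\eta'$ of $y$, there is no $(p,t)\in G$ with $y\cap\eta'\in i(f^p)(\eta')$.

For $w\in i(V_\kappa)$, define in $V$ the type
$$\operatorname{tp}_i(w)=\{Y\subseteq V_\kappa:w\in i(Y)\}.$$
Limit points $\eta$ of $x$ and $\eta'$ of $y$ are *matched* if $\operatorname{tp}_{j_E}(x\cap\eta)=\operatorname{tp}_i(y\cap\eta')$.

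**Lemma 5.1.** *If $y$ is a thread, then for all $\rho<\nu$ and $\rho'<\lambda$ there are matched points $\eta\in(\rho,\nu)$ and $\eta'\in(\rho',\lambda)$.*

*Proof.* Suppose $s_0$ forces that $\dot y$ is a counterexample for $\rho,\rho'$. We may assume it forces that the second property of a thread holds above $\rho'$.

In $V$, choose descending conditions $s_n=(p_n,t_n)$, clubs $K_n\subseteq\lambda$ in $M_m$, ordinals $\zeta_n>\rho'$, and sets $w_n$ such that:

- every point of $K_n$ is free for $i(p_n)$, and $\zeta_n\in K_0\cap\dots\cap K_n$;
- $s_{n+1}$ forces that $w_n$ is an initial segment of $\dot y$, and $\zeta_n<\max w_n<\zeta_{n+1}$;
- the stem of $t_{n+1}$ properly extends that of $t_n$ and reaches above $\rho$.

Use the notation $f^-,v_\beta,v,\eta$ from the proof of Lemma 3.1. Put $w=\bigcup_nw_n$ and $\eta'=\sup w<\lambda$. The point $\eta'$ is free for every $i(p_n)$.

Any lower bound of the $s_n$ forces $v=x\cap\eta$ and $w=\dot y\cap\eta'$. Hence $w\in M_m$ and $\operatorname{tp}_{j_E}(v)\ne\operatorname{tp}_i(w)$. Choose $Y\subseteq V_\kappa$ with $w\in i(Y)$ and $v\notin j_E(Y)$.

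For active $\beta$, the supremum of $v_\beta$ is not free for some $p_n$. By elementarity, $w\notin i(\{v_\beta:\beta\text{ active}\})$. So we may remove all these $v_\beta$ from $Y$.

The point $\eta'$ has cofinality $\omega$ in $M_m$. By repeated use of Lemma 3.3(b), we may choose the thin set $S$ in the proof of Lemma 3.1 so that also $\eta'\in i(S)$.

Form the lower bound given by (1) with this $S$ and $Y$. Since $\eta'\notin\operatorname{dom}i(f^-)$, we have $w\in i(f)(\eta')$. This lower bound forces that the thread property fails at $\eta'$, a contradiction. ∎

**Lemma 5.2.** *If $y$ is a thread, then $m\ge1$. Moreover, with $e=i_{0,m-1}$,*
$$F^{m-1}=e(E),\qquad\lambda=e(\nu),\qquad y=\bigcup_{\eta<\nu}e(x\cap\eta).$$

*Proof.* Put $\kappa'=i(\ell)(\lambda)$. Consider matched points $\eta>\kappa$ and $\eta'>\kappa'$, and write $v=x\cap\eta$ and $w=y\cap\eta'$. Applying the function $z\mapsto\ell(\sup z)$ to their common type gives
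$$\operatorname{tp}_i(\kappa')=\operatorname{tp}_{j_E}(\kappa).$$
In particular, $\kappa'$ is inaccessible in $M_m$ and belongs to $i(C)$ for every club $C\subseteq\kappa$ in $V$.

*Step 1: $\kappa'$ is a critical point.* Let $l<m$ be largest with $i_{0l}(\kappa)\le\kappa'$. Step $l$ moves $i_{0l}(\kappa)$. Its extender is small, so $\alpha_l=i_{0l}(\kappa)$.

Suppose $\kappa'>\alpha_l$. Then $\operatorname{lh}F^l<\kappa'<i_{0,l+1}(\kappa)$. So $\kappa'=i_{0,l+1}(h)(b)$ for some $h:\kappa\to\kappa$ and $b<\operatorname{lh}F^l$. Later steps fix $b$, so $i(h)(b)\ge\kappa'$. This is impossible, since $\kappa'$ lies in the image of the club of closure points of $h$. Therefore $\kappa'=\alpha_l=e(\kappa)$, where $e=i_{0l}$.

*Step 2: $F^l=e(E)$.* Let $a\in[\kappa,\bar\kappa)$ be least with $v\in\mathcal H_a$, and write $v=j_E(h)(a)$. Then $a$ is definable from $v$, $\kappa$ and $j_E(h)$, as the least solution of this equation in $[\kappa,\bar\kappa)$. Equality of types therefore gives $a'\in[\kappa',\operatorname{lh}F^l)$ with
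$$w=i(h)(a'),\qquad \operatorname{tp}_i(a')=\operatorname{tp}_{j_E}(a).$$
Later steps fix $a'$. So the ultrafilter $(F^l)_{a'}$ includes $e[E_a]$, and it contains all cobounded subsets of $\kappa'$ in $M_l$.

The embedding $e$ is generated by ordinals below $e(\kappa)$. Thus every member of $e(E_a)$ occurs in the image of a $\kappa$-sequence from $E_a$. By Lemma 2.2(a), it contains some member of $e[E_a]$ modulo a bounded set. Hence
$$(F^l)_{a'}=e(E_a)=e(E)_{e(a)}.\tag{3}$$

By Lemma 4.1(b), every fixed ordinal below $\bar\kappa$ belongs to $\mathcal H_a$ once $\eta$ is large enough. So $a\to\bar\kappa$ as $\eta\to\nu$. Also $e[\bar\kappa]$ is cofinal in $e(\bar\kappa)$, because $\operatorname{cf}\bar\kappa>\kappa$. Lemma 5.1, equation (3), and Lemma 2.2(c) in $M_l$ now give $F^l=e(E)$.

*Step 3: identifying $y$.* By (3) and Lemma 2.2(b), $a'=e(a)$. Consequently
$$w=i(h)(e(a))=i_{l+1,m}(e(v)).$$
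The set $e(v)$ is bounded in $e(\nu)$. Every inaccessible of $M_{l+1}$ in $(\kappa',e(\nu))$ belongs to $i_{0,l+1}(X)$, so any later critical point is at least $e(\nu)$. Thus $w=e(v)$.

Matched points $\eta'$ are cofinal in $\lambda$, so $\lambda\le e(\nu)$. All critical points are below $\lambda$, so there is no later step, and $l=m-1$. Finally, $e(\nu)$ is the least point of $i(\Omega)$ above $\kappa'$, so $\lambda=e(\nu)$. The formula for $y$ follows from $w=e(v)$ and Lemma 5.1. ∎

The *atoms* of $V[G]$ are the following ultrafilters:

- $W_0$ and $W_1$;
- one ultrafilter inducing $j_F^*$, generated by some $F_a$, for each $F\in\mathcal E$ whose critical point has limit type and for which $j_F$ is an ultrapower embedding.

**Proposition 5.3.** *Every ultrapower embedding $j$ of $V[G]$ is a finite internal iteration of atoms with strictly increasing critical points. Moreover, $j$ is determined by $j\restriction V$.*

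*Proof.* By (G3), write $j\restriction V=i_{0n}$. The target of $j$ is $M_n[j(G)]$. By $\sigma$-closure, $M_n$ is closed under $\omega$-sequences.

A *block* is an embedding of the form $j_F^*$, $j_0$ or $j_1$, as computed in the current model. By induction on $m\le n$, we lift $i_{0m}$ to an internal iteration of blocks $V[G]\to M_m[G_m]$ such that $i_{mn}[G_m]\subseteq j(G)$. The lift will depend only on the ground model iteration. We also verify that no critical point lies in the current image of $X$.

Begin with $G_0=G$. Given $G_m$ with $m<n$, put $\alpha=\alpha_m$, and let $k:M_m[G_m]\to M_n[j(G)]$ be the lift of $i_{mn}$.

*Case 1: $\alpha\in i_{0m}(X)$.* Let $c$ be the club that $G_m$ adds at $\alpha$. Then $\alpha$ is a limit point of $k(c)$ and is inaccessible in $M_n$. This contradicts (2), since $k$ fixes the bound in that statement. So this case does not occur.

*Case 2: $\alpha$ has limit type.* By Lemma 3.3(c) in $M_m[G_m]$, the set $i_{m,m+1}[G_m]$ generates a generic filter $G_{m+1}$. Then $i_{m+1,n}[G_{m+1}]\subseteq j(G)$, and we have added one block.

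*Case 3: $\alpha\in i_{0m}(\Lambda)$.* Now $\alpha\in j(X)$, so $j(G)$ adds a club $y$ at $\alpha$. The models $M_m$ and $M_n$ have the same $V_{\alpha+1}$, and $j(f^p)\restriction\alpha=i_{0m}(f^p)\restriction\alpha$. So (O2) shows that $y$ is a thread.

By Lemma 5.2, $F^{m-1}=e(E)$ and $\alpha=e(\nu)$, where $e=i_{0,m-1}$. Let $e^*$ be the lift of $e$ already constructed. Step $m-1$ fell under Case 2, so $G_m=e^*(H)$. Lemma 5.2 also gives $y=e^*(x)$. The extender $F^m$ is $e(U^\epsilon)$ for some $\epsilon<2$.

The filters $j(G)_{\le\alpha}$ and $e^*(R)$ on $e(\mathbb R)$ are both generic over $M_n$. They have the same lower part, namely $(G_m)_{\le\alpha}$, and the same club $y$ at $\alpha$. We check that they are equal.

Take $(q,(u,C))$ in one filter and $(q',(u',C'))$ in the other, with $u\subseteq u'$. Within the first filter, extend to $(q'',(u'',C''))$ with $q''\le q'$ and $u'\subseteq u''$. Since $y\setminus u'\subseteq C'$, the condition $(q'',(u'',C''\cap C'))$ extends both given conditions. So the members of the two filters are pairwise compatible, and the filters are equal by genericity.

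Put $G_{m+1}=e^*(H_\epsilon)$. It is generated by $e^*(R)$ and the tails of $i_{m,m+1}[G_m]$, so $i_{m+1,n}$ maps it into $j(G)$. Steps $m-1$ and $m$ together form the block given by $e^*(W_\epsilon)$.

At the end, $G_n=j(G)$. This proves the uniqueness assertion and expresses $j$ as an iteration of blocks.

It remains to see that each block is an ultrapower embedding. Write $j=j'\circ b$, where $b:V[G]\to M$ is the first block. The embedding $j'$ is internal to $M$ and is generated by a point $z$ that generates $j$. So it is the ultrapower by some $D\in M$, with $\mathrm{id}_D=z$.

For $w\in M$, write $j'(w)=j(h)(z)$. Then $w$ is the value taken by $b(h)$ on a set in $D$. Thus $b$ is generated by the single point $D$, and is therefore the ultrapower by an atom. Repeat this argument inside $M$. ∎

We need one more fact about atoms.

**Lemma 5.4.** *Any two distinct atoms other than the pair $W_0,W_1$ can be named $D,D'$ so that $\operatorname{crit}j_D\le\operatorname{crit}j_{D'}$ and $D\in M_{D'}$.*

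*Proof.* This is clear if the critical points differ. Suppose both equal $\alpha$. By (G1) and (G2), we can name the atoms so that $D$ is generated by some $F_a\in M_{D'}$. Here we use that $E$ does not give an atom, and that the other members of $\mathcal E$ on $\kappa$ lie in $V_\nu^N\subseteq N_\epsilon$. Since $M_{D'}$ contains every subset of $\alpha$, it contains $D$. ∎

## 6. Proof of Theorem A

Work in $V[G]$.

### Linearity of $<_f$

For ultrafilters $P,Q$ on $\delta$, write $P\le Q$ if $M_Q$ has a $\sigma$-filter $Z$ on $j_Q(\delta)$ with
$$j_Q[P]\subseteq Z\quad\text{and}\quad\mathrm{id}_Q+1\in Z.$$
This holds exactly when $P=Q$ or $P<_fQ$. Indeed, if $A\in P\setminus Q$, then $j_Q(A)\cap(\mathrm{id}_Q+1)\subseteq\mathrm{id}_Q$.

We prove that $P\le Q$ or $Q\le P$ whenever $j_P$ and $j_Q$ are iterations, as in Proposition 5.3, of $n$ and $m$ atoms. The proof is by lexicographic induction on $(\max(n,m),n+m)$, for all $\delta$ simultaneously. By elementarity, the induction hypothesis also holds in every ultrapower and in $N^*$.

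Suppose first that $P$ is principal at $\xi$. If $j_Q(\xi)\le\mathrm{id}_Q$, then $P\le Q$. Otherwise $Q$ itself witnesses $Q\le P$. So assume $n,m\geq 1$.

Write $j_P=i\circ j_D$, where $D$ is the first atom. Let $P'\in M_D$ be the ultrafilter on $j_D(\delta)$ derived from $i$ using $\mathrm{id}_P$. Then $i=j_{P'}$, $\mathrm{id}_{P'}=\mathrm{id}_P$, and $P=j_D^{-1}[P']$. Define $D'$ and $Q'$ from $Q$ in the same way.

*Case 1: $D=D'$.* By induction, $P'$ and $Q'$ are comparable in $M_D$. The same witness compares $P$ and $Q$.

*Case 2: $D$ and $D'$ are as in Lemma 5.4*, after exchanging $P$ and $Q$ if necessary. Then $D\in M_Q$, and $M_Q$ is closed under sequences of length $\operatorname{crit}j_D$. So $j_D\restriction M_Q$ is the internal ultrapower of $M_Q$ by $D$. Its target is the ultrapower of $M_D$ by $j_D(Q)$.

By induction, $P'$ and $j_D(Q)$ are comparable in $M_D$. A witness to $j_D(Q)\le P'$ also witnesses $Q\le P$. If instead $Z$ witnesses $P'\le j_D(Q)$, then
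$$\{B\in M_Q:j_D(B)\in Z\}$$
belongs to $M_Q$ and witnesses $P\le Q$.

*Case 3: $D=W_0$ and $D'=W_1$.* In $N_\epsilon$ there is no inaccessible of limit type in $(\kappa,k_\epsilon(\nu)]$. So $P'$ is $k_0(\nu)^+$-complete in $N_0^*$, and $Q'$ is $k_1(\nu)^+$-complete in $N_1^*$. Write
$$P'=k_0^*(\vec P)_\nu,\qquad Q'=k_1^*(\vec Q)_\nu,$$
where $\vec P=\langle P_\beta:\beta<\nu\rangle$ and $\vec Q=\langle Q_\beta:\beta<\nu\rangle$ belong to $N^*$.

We may assume that all their terms are ultrafilters of $N^*$ on $j_E(\delta)$, given by fewer than $\max(n,m)$ atoms. By induction, any two terms are comparable in $N^*$. Let $g(\beta)$ and $h(\beta)$ be the $<_f$-ranks of $P_\beta$ and $Q_\beta$ there. Comparing ranks then determines the order between terms.

Let $\gamma_0$ and $\gamma_1$ be least such that
$$S_0=\{\beta:g(\beta)<\gamma_0\}\in\mu_0,\qquad S_1=\{\beta:h(\beta)<\gamma_1\}\in\mu_1.$$

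*Suppose $\gamma_0\le\gamma_1$.* For $\beta\in S_0$, the minimality of $\gamma_1$ gives $P_\beta\le Q_{\beta'}$ for $\mu_1$-almost all $\beta'$. Hence $k_1^*(\vec P)_\beta\le Q'$ in $N_1^*$. In that model choose witnesses $Z_\beta\in M_Q$ for $\beta\in S_0$.

By the completeness of $Q'$, both this sequence and the filter $\mathcal F_1$ of Lemma 4.3 belong to $M_Q$. So
$$Z=\{B:\{\beta\in S_0:B\in Z_\beta\}\in\mathcal F_1\}$$
is a $\sigma$-filter of $M_Q$ containing $\mathrm{id}_Q+1$. If $A\in P$, then
$$\{\beta\in S_0:j_E^*(A)\in P_\beta\}\in\mu_0\subseteq\mathcal F_1,$$
and $j_Q(A)\in Z_\beta$ for every $\beta$ in this set. Thus $Z$ witnesses $P\le Q$.

*Suppose $\gamma_1<\gamma_0$.* Then $\{\beta:g(\beta)\ge\gamma_1\}\in\mu_0$. So in $N_0^*$,
$$k_0^*(\vec Q)_\beta\le P'\qquad\text{for every }\beta\in k_0^*(S_1).$$
Choose witnesses $Z_\beta\in M_P$ there. As before,
$$Z=\{B:\{\beta\in k_0^*(S_1):B\in Z_\beta\}\in\mathcal F_0\}$$
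is a $\sigma$-filter of $M_P$ containing $\mathrm{id}_P+1$.

If $A\in Q$, then $T=\{\beta\in S_1:j_E^*(A)\in Q_\beta\}$ belongs to $\mu_1$. Hence $k_0^*(T)\in\mathcal F_0$, and $j_P(A)\in Z_\beta$ for every $\beta\in k_0^*(T)$. Thus $Z$ witnesses $Q\le P$.

So any two distinct ultrafilters on $\delta$ are $<_f$-comparable. Since $<_f$ is contained in the strict partial order $<_L$, the two orders coincide and are linear.

### Failure of UA

Suppose $W_\epsilon<_kW_{1-\epsilon}$, witnessed by an ultrafilter $Z$ of $N_{1-\epsilon}^*$ on $\nu$. Apply Proposition 5.3 to $Z$ in that model. There $\nu$ is inaccessible and not of limit type. Every atom used thus lives on a cardinal different from $\nu$, and fixes $\nu$. So $j_Z(\nu)=\nu$, and $Z$ concentrates on some $\gamma<\nu$.

The models $N^*$, $N_0^*$ and $N_1^*$ have the same $V_\nu$, so $Z\cap P(\gamma)\in N_\epsilon^*$. Moreover, for all $A\subseteq\kappa$,
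$$j_0(A)\cap\nu=j_E^*(A)\cap\nu=j_1(A)\cap\nu.$$
Hence $Z\cap P(\gamma)$ generates a witness to $W_\epsilon<_kW_\epsilon$, which is impossible. The distinct ultrafilters $W_0$ and $W_1$ are therefore Ketonen incomparable, and UA fails.

### Failure of the Weak UA

Suppose $l_\epsilon:N_\epsilon^*\to M$, for $\epsilon<2$, are internal ultrapower embeddings. Two definable elementary embeddings of the universe into the same inner model agree on the ordinals [5]. So $l_0\circ j_0$ and $l_1\circ j_1$ agree on HOD, and hence on $V$ by (G3). By Proposition 5.3, they are equal.

If $l_0(\nu)=l_1(\nu)$, then $W_0=W_1$. If $l_\epsilon(\nu)<l_{1-\epsilon}(\nu)$, then the ultrafilter derived from $l_{1-\epsilon}$ using $l_\epsilon(\nu)$ witnesses $W_\epsilon<_kW_{1-\epsilon}$. Both conclusions are false. This proves Theorem A. ∎

## 7. Proof of Theorem B

We adapt Goldberg's analysis of ultrafilters below a $\mu$-measurable cardinal under UA [5].

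Let $W$ be a nonprincipal ultrafilter on $\delta$. Let $\alpha=\operatorname{crit}j_W$, let $U$ be the derived normal measure, and let $k:M_U\to M_W$ be the factor map. Put
$$W_*=\{B\in M_U:B\subseteq j_U(\delta),\ \mathrm{id}_W\in k(B)\}.$$
We first show that $W_*\in M_U$.

Identify $\alpha\times(\delta+1)$, ordered lexicographically, with an ordinal. On this set, derive $\widetilde W$ from $j_W$ using $(\alpha,\mathrm{id}_W)$, and derive $\widetilde U$ from $j_U$ using $(\alpha,j_U(\delta))$. These are distinct ultrafilters, with ultrapowers $M_W$ and $M_U$.

A witness to $\widetilde U<_f\widetilde W$ would concentrate on $\alpha\times\{j_W(\delta)\}$. Its projection to $\alpha$ would be $U$. Then $U\in M_W$, and $\alpha$ would be $\mu$-measurable. Therefore $\widetilde W<_f\widetilde U$, with some witness $Z\in M_U$.

The filter $Z$ cannot concentrate on pairs with first coordinate below $\alpha$, since its projection would give $U\in M_U$. So $Z$ restricts to a proper filter on the row with first coordinate $\alpha$. This filter contains the $\alpha$-th section of $j_U(A)$ for each $A\in\widetilde W$ with $A\subseteq\alpha\times\delta$. Those sections are exactly the members of $W_*$. Thus $W_*\in M_U$, and $k$ is its internal ultrapower.

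Next, $W_*<_fj_U(W)$ in $M_U$. The reverse inequality would give $W<_fW$. Equality is also impossible: if $[g]_W=\alpha$, then $j_U(g)$ is constant modulo $W_*$ but not modulo $j_U(W)$.

Repeat the factorization with $W_*$ in $M_U$, and continue. If this went on forever, the $<_f$-ranks would give a descending sequence of ordinals in the direct limit of a linear iteration of normal measures. That direct limit is wellfounded. So every ultrapower is a finite iteration of normal measures with increasing critical points.

For normal measures on the same cardinal, $U<_fU'$ implies $U\in M_{U'}$. Thus the Mitchell order is linear.

UA now follows by induction on the sum of the lengths of the iterations for two ultrafilters $P$ and $Q$. The case of length zero is trivial. If their first measures agree, compare the remaining iterations in that ultrapower. Otherwise we may assume, as in Case 2 of Section 6, that $j_D\restriction M_Q$ is an internal ultrapower of $M_Q$, where $D$ is the first measure of $P$. Compare $P'$ with $j_D(Q)$ inside $M_D$, and compose on the $Q$ side with $j_D\restriction M_Q$. ∎
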